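\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}\newcommand{\tk}{\tilde k}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

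\title{On the stability of imaging functionals under multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the mean and the fluctuations of a wave-based and of a
correlation-based imaging functional for three-dimensional acoustic waves in a
Gaussian medium with power spectrum $|\xi|^{-\delta}$ near the origin. No single
scattering or paraxial approximation is made. For $0\le\delta<2$, and at any fixed
number of mean free paths, we prove a central limit theorem with an explicit
variance. The fluctuations are created near the source when $\delta<1$, and by
travel times when $\delta\ge1$. For $2<\delta<3$, we show that the images have random
limits, so that statistical stability is lost.
\end{abstract}

\section{Introduction}
A source in a heterogeneous medium can be imaged by backpropagating either the
measured wavefield or its local correlations. The image depends on the unknown
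realization of the medium, and is useful when its standard deviation is small
compared to its mean. Bal, Pinaud and Ryzhik \cite[Theorem 2.1]{BPR} estimated
this ratio for a wave-based (WB) and a correlation-based (CB) functional, when the
correlation length does not exceed the wavelength. They replace the fluctuating
field by the first Born term, multiply it by a damping factor, and find orders of
magnitude by formal expansions. At distances comparable to the mean free path,
however, the neglected terms carry as much energy as the retained one.

We solve the problem for the wave equation itself. We obtain the leading term of
each image as a random variable, and hence the exact asymptotic variance. This
confirms some predictions of \cite{BPR} and corrects others. We also treat the range
$2<\delta<3$, which is left aside there.

Signal-to-noise ratios have been computed in the random travel time model
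\cite{BGPT}, and long-range media have been studied in the paraxial regime
\cite{BGS}. Without such reductions, kinetic limits and self-averaging are known
\cite{EY,LS,Butz}, as is the mean field of the Schr\"odinger equation for
$\delta<2$ \cite{CKR}. To our knowledge these works do not give the size or the law
of the fluctuations considered here. The closest work in method is that of Black,
Drogin and Hern\'andez \cite{BDH1,BDH2} on the Anderson model. We take three ideas
from it: resolvent bounds from the noncommutative Khintchine inequality (see also
Bourgain \cite{Bo}), concentration from $L^4$ bounds, and a self-consistent equation
from Gaussian integration by parts. To isolate the leading fluctuation, we add an
estimate on the spreading of energy, an averaging result for a product of two
resolvents, and a bound on the incoherent energy near the wavefront.

Section \ref{main} contains the setting and the theorems. Section \ref{func}
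defines the functionals and states our results on the measured field. These are
applied to the CB functional in Section \ref{CB} and to the WB functional in Section
\ref{WB}. Section \ref{proofs} contains the proofs, and Section \ref{conc} lists
what remains open.

\section{Setting and main results}\label{main}
\subsection{Wave propagation and measurement setting}
The central wavelength $\lambda$ and the background speed are set to one. The field
$\bu=(\bv,p)$ solves
\begin{equation}\label{wave}
\partial_t\bv+\nabla p=0,\qquad \kappa\,\partial_tp+\nabla\cdot\bv=0,\qquad
\bu(0)=(0,p_0),\qquad x\in\R^3,
\end{equation}
where $p_0$ is real and $\hat p_0(\xi)=\int e^{-ix\cdot\xi}p_0(x)dx$ belongs to
$C_c^\infty(\R^3\setminus\{0\})$. Let $V$ be a centered stationary Gaussian field
whose covariance $\cC$ satisfies
\[
\hat\cC(\xi)=\eta^{3-\delta}S(\eta\xi)|\xi|^{-\delta},\qquad 0\le\delta<3 .
\]
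Here $S\ge0$ is a radial Schwartz function, $S(0)>0$, and $\eta>0$ is the
correlation length. Then $|\nabla^j\cC(x)|\lesssim\la x\ra^{\delta-3-j}$. For $\delta>0$
we have $|x|^{3-\delta}\cC(x)\to a_\delta:=c_\delta S(0)\eta^{3-\delta}$ at infinity, where
$c_\delta|x|^{\delta-3}$ is the inverse Fourier transform of $|\xi|^{-\delta}$.

We take $\kappa=1+\Theta(\sigma V)$, where $\Theta$ is smooth with bounded
derivatives, $|\Theta|\le\frac12$, and $\Theta(s)=s$ for $|s|\le\frac14$. The
truncation only serves to keep $\kappa$ positive. We write
\begin{equation}\label{Hnorm}
\|K\|_\cH^2=\E\Big|\int KV\Big|^2=(2\pi)^{-3}\int\hat\cC|\hat K|^2
\le C\eta^{3-\delta}\|K\|^2_{L^{6/(3+\delta)}},
\end{equation}
the last step being the Sobolev inequality.

The field is measured at time $T=L/\lambda$, where $L$ is the distance to the
detector. From now on $\bu$ means $\bu(T)$. The aperture is a smooth weight
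$\alpha\ge0$ on $S^2$, $\alpha\not\equiv0$. Correlations are computed with the window
$\chi(|y|/N_C)$, where $\chi\in C_c^\infty(\R)$ is even and nonnegative, $\chi(0)=1$, and
\[
N_C=T^\gamma,\qquad 0<\gamma<1 .
\]
The images $I^W$ and $I^C$ at the origin are defined in Section \ref{func}. Since
$p_0$ need not be radial, other search points are covered by translating $p_0$. We let
$T\to\infty$ with $\eta,\delta,\gamma,S,p_0,\alpha,\chi$ fixed.

\subsection{Results}
A \emph{profile} is a real function $f(\theta,s)$ on $S^2\times\R$, smooth in $\theta$ with
values in the Schwartz class. Primes on profiles denote $\partial_s$. Set
$[f,g]=\frac14(2f'g'-f''g-fg'')$ and
\[
\cJ^W(f)=\frac1{4\pi}\int_{S^2}\alpha(\theta) f'(\theta,0)\,d\theta,\qquad
\cJ^C(f)=\int_{S^2}\alpha(\theta)\int[f,f](\theta,s)\,\fm(ds)\,d\theta .
\]
The measure $\fm$ on $[0,\infty)$ is a Dirac mass at $0$ of weight
$\int_0^\infty\chi(\sqrt{8s})ds$ if $\gamma<\frac12$. It is $\chi(\sqrt{8s})ds$ if
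$\gamma=\frac12$, and $ds$ if $\gamma>\frac12$. For $\delta<2$ define
\[
\zeta(k)=\frac{k^2}2\int_0^\infty\cC(r)e^{ikr}\sin(kr)\,dr,\qquad
f_\tau(\theta,s)=\frac1{8\pi^2}\int_\R(-ik)\hat p_0(k\theta)e^{iks+i\tau\zeta(k)}dk .
\]
The free profile $f_0$ makes sense for every $\delta$. The function $\zeta$ is the
classical correction to the wavenumber \cite{Ke}. It is smooth for $k\ne0$, by
integration by parts, and
\begin{equation}\label{imz}
\im\zeta(k)=\frac{k^2}{16\pi}\int_0^{2|k|}r\,\hat\cC(r)\,dr>0 .
\end{equation}
The inverse mean free path of \cite{BPR} is $\Sigma=2\sigma^2\im\zeta$.

For $\cJ=\cJ^W$ or $\cJ^C$, let $\nu$ be the differential of $\cJ$ at $f_\tau$. Thus
$\nu(\theta)$ is the distribution in $s$ given by
$\la\nu,g\ra=\alpha g'(0)/4\pi$, respectively $\la\nu,g\ra=2\alpha\int[f_\tau,g]d\fm$.
Put $\hat\nu(\theta,k)=\la\nu(\theta),e^{iks}\ra$ and
\begin{gather*}
m(\theta)=\la\nu(\theta),f_\tau'(\theta,\cdot)\ra,\qquad
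\cT(\theta)=\frac\sigma2\int_0^TV(r\theta)\,dr,\qquad
\Phi_k=p_0+k^2\frac{e^{ik|\cdot|}}{4\pi|\cdot|}*p_0,\\
K(y)=\frac1{8\pi^2}\int_\R\int_{S^2}(-ik)\,\hat\nu(\theta,k)\,
e^{i\tau\zeta(k)-ik\theta\cdot y}\,\Phi_k(y)\,d\theta\,dk .
\end{gather*}
The last integral converges for $\tau>0$ by \eqref{imz}. The variable $\cT$ is the
travel time perturbation. Finally, let
\[
\Gamma_1(\theta,\theta')=\int_0^\infty\frac{dr}{|\theta-r\theta'|^2},\qquad
\Gamma_\delta(\theta,\theta')=\int_0^1\!\!\int_0^1\frac{dr\,dr'}{|r\theta-r'\theta'|^{3-\delta}}
\quad(\delta>1),
\]
and let $s_T$ equal $\sigma$, $\sigma\sqrt{\log T}$ or $\sigma T^{(\delta-1)/2}$ according
to whether $\delta<1$, $\delta=1$ or $\delta>1$.

\begin{theorem}\label{th1}
Let $0\le\delta<2$ and $\sigma^2T=\tau$, with any fixed $\tau>0$. Let $(I,\cJ)$ be
$(I^W,\cJ^W)$ or $(I^C,\cJ^C)$. Then $\E I\to\cJ(f_\tau)$ and, in mean square,
\begin{equation}\label{lead}
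I-\E I=o(s_T)+\begin{cases}\sigma\int_{\R^3} K(y)V(y)\,dy,&0\le\delta<1,\\[3pt]
\int_{S^2}m(\theta)\cT(\theta)\,d\theta,&1\le\delta<2.\end{cases}
\end{equation}
Moreover $\Var I/s_T^2\to\varsigma^2$, and $(I-\E I)/s_T$ converges in law to
$N(0,\varsigma^2)$, where
\begin{equation}\label{var}
\varsigma^2=\|K\|_\cH^2\quad(\delta<1),\qquad
\varsigma^2=\frac{a_\delta}4\iint m(\theta)m(\theta')\Gamma_\delta(\theta,\theta')\,d\theta\,d\theta'
\quad(\delta\ge1).
\end{equation}
In all cases $\varsigma>0$ if $m\not\equiv0$.
\end{theorem}

\begin{theorem}\label{th2}
Let $2<\delta<3$ and $\sigma^2T^{\delta-1}=\tau$, with any fixed $\tau>0$. Let $\mathcal G$ be
the centered Gaussian field on $S^2$ with covariance $\tau a_\delta\Gamma_\delta/4$. For
both functionals, $I$ converges in law and with all moments to
$\cJ\big(f_0(\theta,s+\mathcal G(\theta))\big)$. The limit has positive variance if
$\cJ(f_0)\ne0$.
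\end{theorem}

We now compare these results with those of \cite{BPR}.

\paragraph{Comparison CB-WB.} Let $SNR=|\E I|/\sqrt{\Var I}$. When $\cJ(f_\tau)$ and
$\varsigma$ are nonzero, Theorem \ref{th1} gives $SNR\sim|\cJ(f_\tau)|/(\varsigma s_T)$. This
is of order
\[
T^{1/2}\quad(\delta<1),\qquad (T/\log T)^{1/2}\quad(\delta=1),\qquad
T^{1-\delta/2}\quad(1<\delta<2)
\]
for both functionals and every $\gamma$. The difference lies in the constants.

Take for instance $1\le\delta<2$ and the source $\hat p_0=\mu g(\mu(|\xi|-k_0))$ of
\cite{BPR}, with real $g\in C_c^\infty$, $\int g\neq0$. Up to a common factor, the two
constants are
\[
\Big|\frac{f_\tau'(0)}{f_\tau''(0)}\Big|\quad\text{(WB)},\qquad
\Big|\frac{\int[f_\tau,f_\tau]d\fm}{\int[f_\tau,f_\tau]'d\fm}\Big|\quad\text{(CB)}.
\]
As $\mu\to\infty$, the profile $f_\tau$ is a multiple of $\sin(k_0s+\varphi)$, with
$\varphi=\tau\re\zeta(k_0)$, up to $O(\la s\ra/\mu)$, and likewise for its derivatives. The WB
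constant tends to $|\cot\varphi|/k_0$. The CB constant is at least of order $\mu$, because
$[f,f]$ is a positive constant for a sinusoid. This agrees with the gain $\mu$ predicted
in \cite{BPR}.

\paragraph{Small correlation lengths.} The estimate of \cite{BPR} is
$\Var I^W\sim e^{-\Sigma T}\sigma^2$ for all $\eta\le1$ and $\delta<2$. We recover the order
$\sigma^2$ for $\delta<1$. It is produced by scattering near the source, a mechanism
known in physics for intensity correlations \cite{Sh}. However, the constant is
$O(\eta^{3-\delta})$ by Proposition \ref{eta}, so the WB functional also becomes more
stable as $\eta\to0$. In \cite[Section 6.4]{BPR} the factor $|k-p|^2/|k|$ of the Born
term is written as $|k|$, which matters when $\eta\ll1$.

\paragraph{Effects of long-range correlations.} The factor $T^{\delta-1}$ appears in
\cite{BPR} for CB only. For a radial source, $f_0$ is odd, so a small delay does not move
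the WB peak value at first order. Multiple scattering shifts the phase by $\varphi$ and
destroys this cancellation. Whenever $f_\tau''(0)\ne0$, the variance of $I^W$ is of order
$\sigma^2\log T$ for $\delta=1$, and $\sigma^2T^{\delta-1}$ for $1<\delta<2$. For $\delta>2$
the SNR stays bounded, so $\delta=2$ is the threshold for statistical stability.

\section{Imaging functionals and models}\label{func}
\subsection{Expression of the functionals}
We use the functionals of \cite{BPR}, with $\alpha(\hat x)$, $\hat x=x/|x|$, in place of the
indicator function of the detector. The variances in \cite{BPR} are computed for
$\alpha=1$. By Kirchhoff's formula,
\begin{equation}\label{IW}
I^W=\big[\cos(T\sqrt{-\Delta})(\alpha p)\big](0)
=\frac1{4\pi}\int_{S^2}\alpha(\theta)\,\partial_r\big[r\,p(T,r\theta)\big]_{r=T}\,d\theta .
\end{equation}
Let $u_\theta=(\theta\cdot\bv+p)/\sqrt2$. The CB functional is the backpropagated windowed
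Wigner transform
\[
I^C=\frac1{(2\pi)^3Z_T}\int d\xi\,\alpha(\hat\xi)\int dy\,e^{i\xi\cdot y}
\chi\Big(\frac{|y|}{N_C}\Big)u_{\hat\xi}\Big(T\hat\xi-\frac y2\Big)u_{\hat\xi}\Big(T\hat\xi+\frac y2\Big).
\]
The normalization $Z_T=2\min(N_C^2,T)/(\pi T^2)$ does not affect the SNR. The function
whose Fourier transform is taken is even in $y$. Integrating in $|\xi|$ therefore gives
$I^C=Q(\bu,\bu)$, for the symmetric form
\begin{equation}\label{Q}
Q(\bu^1,\bu^2)=\frac{-1}{8\pi^2Z_T}\int_{S^2}\alpha(\theta)\int_{\theta^\perp}
\partial_t^2\Big[\chi\Big(\frac{|y+t\theta|}{N_C}\Big)u^1_\theta(x_-)u^2_\theta(x_+)\Big]_{t=0}dy\,d\theta,
\end{equation}
where $x_\pm=T\theta\pm(y+t\theta)/2$.

\subsection{Models for the measurements}
The next three propositions hold under the hypotheses of Theorem \ref{th1}, and replace
the model postulated in \cite{BPR}. Throughout, $c>0$ is an exponent that may decrease
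from line to line, and $\eps>0$ is arbitrarily small. Let
\[
\cY=H^3(\tfrac T2<|x|<\tfrac{3T}2),\quad \cA_b=\{||x|-T|<T^b\},\quad
\bu[f]=\frac{f(\hat x,|x|-T)}{|x|}(\hat x,1),\quad \tilde\bu=\bu-\E\bu .
\]

\begin{proposition}\label{mean}
$\|\E\bu-\bu[f_\tau]\|_\cY\lesssim T^{-c}$.
\end{proposition}

\begin{proposition}\label{apriori}
{\rm(a)} For deterministic $\ell\in\cY^*$, $\Var\ell(\bu)\lesssim T^\eps s_T^2\|\ell\|^2$.

{\rm(b)} Let $0<b<1$, and let $Q$ be a deterministic symmetric bilinear form of norm $O(1)$
on $H^3(\cA_b)$. Then $|\E Q(\tilde\bu,\tilde\bu)|\lesssim T^{-c}$ and
$\Var Q(\tilde\bu,\tilde\bu)\lesssim T^{-c}s_T^2$.
\end{proposition}

Fix a smooth radial cutoff $0\le\phi\le1$, equal to $1$ on the unit ball $B_1$ and
supported in $B_2$. Let $\nu$ be real and such that $\theta\mapsto\la s\ra^n\nu(\theta)$ is
smooth with values in $H^{-3}(\R)$ for every $n$. The two differentials above have this
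property. Define
\[
\ell_\nu(\bu)=\int_{S^2}\la\nu(\theta),\phi(10s/T)\mathsf P(\theta,s)\ra\,d\theta,
\]
where $\mathsf P$ is either $|x|p$ or $\frac12|x|(p+\hat x\cdot\bv)$, evaluated at
$x=(T+s)\theta$. The norm of $\ell_\nu$ in $\cY^*$ is $O(1)$.

\begin{proposition}\label{front}
For both choices of $\mathsf P$, the variable $I=\ell_\nu(\bu)$ satisfies \eqref{lead}
and all the assertions that follow it in Theorem \ref{th1}.
\end{proposition}

\section{Analysis of the CB functional}\label{CB}
\begin{lemma}\label{Qlem}
The form \eqref{Q} has norm $O(1)$ on $H^3(\cA_\gamma)$. Let $f$ be a profile, $\nu$ the
differential of $\cJ^C$ at $f$, and $\mathsf P=\frac12|x|(p+\hat x\cdot\bv)$. Then
\[
\|2Q(\bu[f],\cdot)-\ell_\nu\|_{\cY^*}\le C(f)T^{-c},\qquad
|Q(\bu[f],\bu[f])-\cJ^C(f)|\le C(f)^2T^{-c},
\]
where $C(f)$ is a fixed Schwartz seminorm of $f$.
\end{lemma}
Write $I^C=Q(\E\bu,\E\bu)+2Q(\E\bu,\tilde\bu)+Q(\tilde\bu,\tilde\bu)$.

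\paragraph{Average of the functional.} The first term tends to $\cJ^C(f_\tau)$ by
Proposition \ref{mean} and the lemma. The second is centered, and the mean of the third
tends to zero by Proposition \ref{apriori}(b). The value of $Z_T$ shows that the
unnormalized image stops growing once $N_C$ exceeds the Fresnel length $\sqrt T$.

\paragraph{Variance of the functional.} The form $2Q(\E\bu,\cdot)$ is within $O(T^{-c})$ of
$\ell_\nu$ in $\cY^*$. Proposition \ref{apriori} gives
$I^C-\E I^C=\ell_\nu(\tilde\bu)+O(T^{-c}s_T)$ in mean square. Theorem \ref{th1} for $I^C$
now follows from Proposition \ref{front}.

\section{Analysis of the WB functional}\label{WB}
By \eqref{IW}, $I^W=\ell_\nu(\bu)$ exactly, with $\mathsf P=|x|p$. Theorem \ref{th1} for $I^W$
follows from Propositions \ref{mean} and \ref{front}. The dependence on the correlation
length is as follows.

\begin{proposition}\label{eta}
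For the WB functional, $\varsigma^2\le C\eta^{3-\delta}$ with $C$ independent of $\eta$ and $\tau$.
\end{proposition}

\section{Proofs}\label{proofs}
\subsection{Conventions and tools}
We write $Y\prec Y_1$ if $|Y|\le ZY_1$ with $\|Z\|_{L^n(\Omega)}\le C_{n,\eps}T^\eps$ for all
$n$ and $\eps$, uniformly in deterministic parameters. This relation is preserved by
products, by deterministic integrals, and by maxima over polynomially many indices. A
quantity is \emph{negligible} if it is $\prec T^{-n}$ for every $n$. All our variables have
moments polynomially bounded in $T$, so events of probability $O(T^{-\infty})$ may be
discarded in such estimates. In particular we may assume $|\sigma V|\le\frac14$ on
$B_{2T^4}$. The pairing $\la\cdot,\cdot\ra$ is bilinear.

Let $V'$ be an independent copy of $V$, with expectation $\E'$, and let $\partial$ be the
derivative with respect to $V$ in the direction $V'$. We use the following known facts.
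\begin{enumerate}
\item[(F1)] Gaussian calculus \cite{Bog}: for $n\ge2$,
$\|Y-\E Y\|_{L^n}\le C_n\|(\E'|\partial Y|^2)^{1/2}\|_{L^n}$ (Poincar\'e inequality). Also
$\E[V(x)Y]=\E\E'[V'(x)\partial Y]$. Hilbert-valued Gaussian polynomials of degree at most $j$
satisfy $\|Y\|_{L^n}\le C_{n,j}\|Y\|_{L^2}$.
\item[(F2)] Noncommutative Khintchine inequality \cite{LP}: a centered Gaussian series $Y$ of
self-adjoint operators satisfies $\E\Tr Y^{2n}\le C_n\Tr(\E Y^2)^n$.
\item[(F3)] Extension estimates on $S^2$: $\|\widehat{g\,d\theta}\|_{L^4}\lesssim\|g\|_{L^2}$
\cite{St}. For radial $W\ge0$,
$\int|\widehat{g\,d\theta}|^2W\lesssim\|g\|_{L^2}^2\sup_l\int_lW$, the supremum being over
lines \cite{BRV}.
\end{enumerate}
For $1/T\le\rho\le1$ we split $V=V_<+V_>$ into independent fields with spectra
$\hat\cC_<=\phi(\xi/\rho)\hat\cC$ and $\hat\cC_>=\hat\cC-\hat\cC_<$. Then
\begin{equation}\label{split}
\hat\cC_>\lesssim\rho^{-\delta},\qquad|\nabla^j\cC_>(x)|\lesssim_{j,n}\la\rho x\ra^{-n},\qquad
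|\cC_<(x)|\lesssim\rho^{3-\delta}\la\rho x\ra^{\delta-3}.
\end{equation}

\subsection{Resolvent bounds}
This subsection and the next apply in the regimes of both theorems. Let $k$ range over a
compact subset of $(0,\infty)$. Negative $k$ are obtained by conjugation. Set
\[
\omega=k+\frac iT,\quad w=k^2\sigma\phi_0V,\quad R=(-\Delta-\omega^2-w)^{-1},\quad
R_\kappa=(-\Delta-\omega^2\kappa)^{-1},
\]
where $\phi_0=\phi(x/T^4)$. Define $w',w_<,w_>$ in the same way. The operator $R$ is symmetric
for $\la\cdot,\cdot\ra$, and $\partial R=Rw'R$.

With $A=|-\Delta-\omega^2|^{-1/2}$, let $\|u\|_X=\|A^{-1}u\|_2$, and let $\|g\|_*=\|Ag\|_2$ be
the dual norm. Unlabelled norms are $X\to X^*$ for multiplication operators and
$X^*\to X$ for resolvents and their products. For $1\le r\le d$ and any $x_0$,
\begin{equation}\label{free}
\|u\|_{H^1}\lesssim T^{1/2}\|u\|_X,\quad \|u\|_4+\|u\|_6\prec\|u\|_X,\quad
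\|u\|^2_{H^1(||x-x_0|-d|<r)}\prec\sqrt{rd}\,\|u\|_X^2 .
\end{equation}
Indeed, on frequencies $||\xi|-k|\ge k/2$ the norm of $X$ is equivalent to that of $H^1$.
On the others, apply (F3) on each sphere $|\xi|=\text{const}$, then Cauchy--Schwarz in $|\xi|$,
which costs $\sqrt{\log T}$. Bernstein's inequality gives the $L^6$ bound. Taking $r=d$ yields
$\|u\|^2_{H^1(B)}\prec r\|u\|_X^2$ for balls $B$ of radius $r\ge1$.

\begin{lemma}\label{res}
We have $\|w\|\prec1$ and $\|R\|\prec1$, also with $V_<$ or $V_>$ in place of $V$. If
$\delta<2$, then $\|w_<\|\prec\rho^{1-\delta/2}$. If $\delta>2$, then
$\|w_>\|\prec(\rho T)^{1-\delta/2}$.
\end{lemma}
\emph{Proof.} For $\sqrt T\le T_1\le T$, let $z_1=\re\omega^2+2ik/T_1$,
$A_1=|-\Delta-z_1|^{-1/2}$ and $Y=A_1wA_1$. The operator $\E[VA_1^2V]$ is the Fourier
multiplier $(2\pi)^{-3}\hat\cC*A_1^2$. Hence
$\E Y^2\le C\sigma^2\|\hat\cC*A_1^2\|_\infty A_1\phi_0^2A_1$. The operator $A_1\phi_0^2A_1$ has
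norm $O(T_1)$ on $L^2$ and Hilbert--Schmidt norm $O(T^C)$. Using (F2) with $n$ large, we get
\[
\|Y\|_{2\to2}^2\prec\sigma^2T_1\|\hat\cC*A_1^2\|_\infty ,
\]
and likewise for $V_<$ and $V_>$. In polar coordinates, the convolution is at most
$C\log T$ times the largest integral of the spectrum over a sphere.

For $\delta<2$ that integral is $O(1)$ for $\hat\cC$ and $O(\rho^{2-\delta})$ for $\hat\cC_<$.
For $\delta>2$ it is $O(\rho^{2-\delta})$ for $\hat\cC_>$, and the frequencies
$|\xi|\le2/T_1$ contribute $O(T_1^{\delta-2})$ to the convolution. Taking $T_1=T$ gives the
bounds on $w,w_<,w_>$. In both regimes $\|Y\|_{2\to2}^2\prec T_1/T$.

Now take $T_1=T^{1-\eps}$, so that we may assume $\|Y\|_{2\to2}\le\frac12$. Then
$R_1=(-\Delta-z_1-w)^{-1}$ satisfies $\|A_1^{-1}R_1A_1^{-1}\|_{2\to2}\le2$. We have
\[
R=R_1+(\omega^2-z_1)R_1^2+(\omega^2-z_1)^2R_1RR_1,\qquad \|R\|_{2\to2}\lesssim T .
\]
Therefore $\|A_1^{-1}RA_1^{-1}\|_{2\to2}\lesssim T/T_1=T^\eps$. Since $A_1\le A$, the lemma
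follows. \hfill$\square$

\medskip
Our resolvents have norm $O(T)$ from $H^{-1}$ to $H^1$. Conjugating by $e^h$ with
$|\nabla h|\le c/T$ (the Combes--Thomas argument) shows that their norm between two sets at
distance $d\ge1$ is $O(Te^{-cd/T})$. Thus $Rp_0$ is negligible in $H^1(|x|>T^{1+\eps})$.

For the same reason, if $F$ is negligible outside $B_{T^3}$, then replacing $\kappa$ by
$1+k^{-2}w$ changes $R_\kappa F$ negligibly. Since $\|(\omega^2k^{-2}-1)w\|\prec1/T$, a Neumann
series gives
\begin{equation}\label{comp}
\|(R_\kappa-R)F\|_X\prec T^{-1}\qquad\text{for such $F$, possibly random, with }\|F\|_*\prec1 .
\end{equation}

\subsection{Reduction to fixed frequencies}
Let $\Lambda$ be large and fixed. Let $\beta\in C_c^\infty(\R\setminus\{0\})$ be even, with
$0\le\beta\le1$ and $\beta=1$ for $1/\Lambda\le|k|\le\Lambda$. For a family $u=(u_k)$ set
\[
\cI u=\frac1{2\pi}\int\beta(k)e^{-i\omega T}(-\nabla u_k,-i\omega u_k)\,dk .
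\]
Integrals in $k$ are over the support of $\beta$, and constants may depend on $\Lambda$ unless
we say otherwise. For $\psi=(\psi_v,\psi_p)$ put $g_k=\nabla\cdot\psi_v-i\omega\psi_p$. Since
$\int\la\xi\ra^2||\xi|^2-\omega^2|^{-1}dk\lesssim\log T$, we have
\begin{equation}\label{syn}
\la\psi,\cI u\ra=\frac1{2\pi}\int\beta e^{-i\omega T}\la g_k,u_k\ra dk,\quad
\int\|g_k\|_*^2dk\prec\|\psi\|_2^2,\quad \|\cI u\|_2^2\prec\int\|u_k\|_X^2dk .
\end{equation}

\begin{lemma}\label{time}
Let $\bu_\Lambda=\cI(R_\kappa\kappa p_0)$ and $\bU=\cI(Rp_0)$. For every $n$, the
$H^n(B_{2T})$ norms of $\bu$ and $\bu_\Lambda$ have moments bounded uniformly in $T$. Moreover,
for every $j$ and with $C$ independent of $\Lambda$,
\[
\|\bu-\bu_\Lambda\|_{L^j(\Omega;H^3(B_{2T}))}\le\frac{C\sigma}\Lambda+\frac{C_\Lambda}T,\qquad
\|\bu_\Lambda-\cI(R(1+k^{-2}w)p_0)\|_2\prec\frac1T .
\]
In particular $\|\bu-\bU\|_{L^2(B_{2T})}\prec\sigma$.
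\end{lemma}
\emph{Proof.} Let $H=-\kappa^{-1}\Delta$, which is self-adjoint on $L^2(\kappa\,dx)$. The solution
with data $(0,h)$ is $(-\nabla H^{-1/2}\sin(t\sqrt H)h,\cos(t\sqrt H)h)$. By interior elliptic
regularity, its $H^n(B_{2T})$ norm is at most $Y_n\|(1+H)^nh\|_2$ for all $t$. Here $Y_n$ is a
polynomial in $\|\kappa\|_{C^n(B_{3T})}$ and has bounded moments. By stationarity, so does
$\|(1+H)^np_0\|_2$.

The Laplace transform of \eqref{wave} is
$\int_0^\infty e^{i\omega t}\bu(t)dt=(-\nabla,-i\omega)R_\kappa\kappa p_0$. Therefore
$\bu_\Lambda=\int_{-\infty}^T\check\beta(s)e^{s/T}\bu(T-s)ds$. This proves the first assertion. It
also shows that $\bu_\Lambda$ is within $C_\Lambda/T$ of the solution with
$h=\beta(\sqrt H)p_0$.

Let $p_j=(-\Delta)^jp_0$ and $e_j=(\kappa^{-1}-1)p_j$ for $j\in\mathbb Z$. In every moment,
$\|(1+H)^ne_j\|_2\lesssim_n\sigma C_0^{|j|}$, with $C_0$ depending only on the support of $\hat p_0$.
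Iterating $Hp_{j-1}=p_j+e_j$ gives, for $\Lambda$ large,
\[
1_{H>\Lambda^2}\,p_0=\sum_{j\ge1}H^{-j}1_{H>\Lambda^2}\,e_j,\qquad
1_{H<\Lambda^{-2}}\,p_0=-\sum_{j\ge0}H^j1_{H<\Lambda^{-2}}\,e_{-j}.
\]
For $j=0$ we use $\|H^{-1/2}e_0\|_2\lesssim\|e_0\|_{6/5}$. It follows that
$\|(1+H)^n(1-\beta(\sqrt H))p_0\|_2\le C\sigma/\Lambda$ in every moment. The last two assertions
follow from \eqref{comp}, \eqref{syn} and Lemma \ref{res}, since
$\|wp_0\|_*\prec\|wp_0\|_{4/3}\prec\sigma$. \hfill$\square$

\subsection{The averaged resolvent}
From here until Section \ref{pth2} we assume $\delta<2$ and $\sigma^2T=\tau$. Let
$\tk=\omega+\sigma^2\zeta(k)$ and $M=(-\Delta-\tk^2)^{-1}$, so that $\|M\|\lesssim1$.

Call $u$ \emph{confined} if $\|u\|_X\prec1$ and $u$ is negligible in $L^2(|x|>T^2)$. Call a
deterministic $F$ \emph{admissible} if $F=p_0$, or if $F$ is supported in $B_{T^2/2}$ and
$\|F\|_*\prec1$. Then $RF$ is confined. Let $\|Z\|_\loc$ be the maximum of
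$\|1_\Box Z1_{\Box'}\|_{2\to2}$ over unit lattice cubes $\Box,\Box'\subset B_{T^3}$. We begin with
three observations.

\emph{Concentration.} By Lemma \ref{res}, \eqref{split} and the $L^4$ bound in \eqref{free}, for
all $q,u$ in the unit ball of $X$,
\begin{equation}\label{conce}
\E'|\la q,w'_<u\ra|^2\prec\rho^{2-\delta},\qquad
\E'|\la q,w'_>u\ra|^2\lesssim\sigma^2\rho^{-\delta}\|qu\|_2^2\prec\rho^{-\delta}/T .
\end{equation}
With $\rho=T^{-1/2}$, the Poincar\'e inequality gives
$\la g,(R-\E R)F\ra\prec T^{-c}\|g\|_*\|F\|_*$ for deterministic $g,F$.

\emph{From matrix elements to local norms.} Suppose that $\|Z\|\prec1$, and that
$\la g,ZF\ra\prec T^{-c}$ for all deterministic $L^2$-normalized $g,F$ supported in cubes as above.
Project onto functions that are constant on subcubes of side $1/n$. The $H^1(\Box)$ bound in
\eqref{free} gives $\|Z\|_\loc\prec n^3T^{-c}+1/n$, so $\|Z\|_\loc\prec T^{-c/4}$. In particular
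$\|R-\E R\|_\loc\prec T^{-c}$. The same argument applies to vectors in $X$ and their $L^2(\Box)$
norms.

\emph{Contractions.} Let $\cS[Z]=\E'[w'Zw']=\cS_<[Z]+\cS_>[Z]$. For confined $u$,
\begin{equation}\label{contr}
\begin{aligned}
\|\cS_<[Z]u\|_*&\prec\rho^{2-\delta}&&\text{if }\|Z\|\prec1,\\
\|\cS_>[Z]u\|_*&\prec\rho^{-3}T^{-c}&&\text{if }\|Z\|_\loc\prec T^{-c}\text{ and }\|Z\|_{2\to2}\prec T .
\end{aligned}
\end{equation}
The first bound follows from Lemma \ref{res}. For the second, the kernel of $\cS_>[Z]$ is
$k^4\sigma^2\phi_0(x)\cC_>(x-y)Z(x,y)\phi_0(y)$. Expanding $\cC_>$ locally in Fourier series shows
that its block $(\Box,\Box')$ has norm at most
$C_n\sigma^2\la\rho\operatorname{dist}(\Box,\Box')\ra^{-n}\|1_\Box Z1_{\Box'}\|_{2\to2}$. Blocks with a
cube outside $B_{T^3}$ contribute negligibly. We conclude by Schur's test, using
$\|u\|_2\prec T^{1/2}$ and $\|\cdot\|_*\lesssim T^{1/2}\|\cdot\|_2$.

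\begin{lemma}\label{dyson}
Let $F$ be admissible and $u=RF$. There is a random $e$ with $\|e\|_X\prec T^{-c}$ such that
\begin{equation}\label{ibp}
\E\la g,u-MF\ra=\E\E'\la\partial g,Mw'u\ra+\E\la g,e\ra
\end{equation}
for every differentiable random $g\in X^*$ such that $g$ and $\partial g$ have finite moments. For
deterministic $g$,
\begin{equation}\label{law}
\la g,(R-M)F\ra\prec T^{-c}\|g\|_* .
\end{equation}
\end{lemma}
\emph{Proof.} Let $G$ be a deterministic radial Fourier multiplier with $\im G\ge0$,
$\|G\|_{2\to2}\lesssim T$ and $\|R-G\|_\loc\prec T^{-c}$. Then $\cS_>[G]=\phi_0\Pi(-i\nabla)\phi_0$,
where the symbol $\Pi$ is a positive multiple of the convolution of $\hat\cC_>$ with the symbol of
$G$. Thus $\Pi$ is radial and $\im\Pi\ge0$.

The block estimate above, for the kernel and for its product with $x-y$, gives
$|\Pi|+|\nabla\Pi|\prec\sigma^2\rho^{-4}$. Let $\Pi_0$ be the value of $\Pi$ on $|\xi|=k$. Then
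$\Pi(-i\nabla)-\Pi_0$ has norm $\prec\sigma^2\rho^{-4}$ from $X$ to $L^2$. With \eqref{contr} we get,
for every confined $u$,
\begin{equation}\label{self}
\|(\cS[R]-\Pi_0)u\|_*\prec\rho^{2-\delta}+\rho^{-3}T^{-c}+\rho^{-4}T^{-1/2}.
\end{equation}
We choose for $\rho$ a small negative power of $T$, so that the right side is $O(T^{-c})$.

Test \eqref{self} on a normalized packet $e^{ikx_1}h(x/T)$ with $\hat h\in C_c^\infty$, for which
$\|u\|_*\asymp T\|u\|_X$. Since $\|\cS[R]u\|_*\prec1$, we find $\Pi_0\prec1/T$. Hence
$M_0=(-\Delta-\omega^2-\Pi_0)^{-1}$ satisfies $\|M_0\|\prec1$. For $u=RF$ we have
$u-M_0F=M_0(w-\Pi_0)u$. Gaussian integration by parts gives \eqref{ibp} with $M_0$ in place of $M$
and $e=M_0(\cS[R]-\Pi_0)u$.

We use this twice. First take $G=\E R_\kappa$. It is a radial multiplier by stationarity and
isotropy, and $\im G\ge0$. By \eqref{comp} and concentration, $\|R-G\|_\loc\prec T^{-c}$. Taking $g$
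deterministic in \eqref{ibp} gives $\|(G-M_0)F\|_X\prec T^{-c}$. By translation invariance,
$\|G-M_0\|_\loc\prec T^{-c}$. The explicit kernels of $M_0$ and $R_0=(-\Delta-\omega^2)^{-1}$ differ
uniformly by $O(|\Pi_0|)$. Consequently $\|R-R_0\|_\loc\prec T^{-c}$.

We may now take $G=R_0$, with a new $\rho$. By \eqref{split}, $\int_0^\infty|\cC_<|dr\lesssim\rho^{2-\delta}$, so
\[
\Pi_0=k^3\sigma^2\int_0^\infty\cC_>(r)e^{i\omega r}\sin(kr)\,dr=\tk^2-\omega^2+O(T^{-1-c}).
\]
Thus \eqref{self} holds with $\tk^2-\omega^2$ in place of $\Pi_0$ and $T^{-c}$ on the right. This proves
\eqref{ibp}, and \eqref{law} follows by concentration. \hfill$\square$

\subsection{Spreading of the energy}
From now on $u=Rp_0$ and $u^\circ=Mp_0$. Expanding the kernel of $M$ gives
\begin{equation}\label{far}
|u^\circ(x)|\lesssim\la x\ra^{-1},\qquad
u^\circ(x)=\frac{e^{i\tk|x|}}{4\pi|x|}\hat p_0(k\hat x)+O(|x|^{-2})\quad(|x|\ge1),
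\end{equation}
with the same error for the gradient. Let $(\phi_d)$, $d=1,2,4,\dots$, be a smooth dyadic partition
of unity, with $\phi_1=\phi$ and $\phi_d$ supported in $d/2\le|x|\le2d$ for $d\ge2$.

\begin{lemma}\label{spread}
Let $d\le T^{3/2}$ and $r\ge1$. Simultaneously for all $q$ with $\|q\|_X\le1$, the function
$K_d=\phi_dqu$ satisfies
\begin{equation}\label{Kd}
\|K_d\|_2^2\prec d^{-1/6},\qquad
\int_{|\xi|\le1/r}|\hat K_d|^2\prec\frac1r\min\Big\{\Big(\frac rd\Big)^{1/12},\Big(\frac dr\Big)^2\Big\}.
\end{equation}
Moreover
\begin{equation}\label{lip}
\sup_{\|q\|_X\le1}\E'|\la q,w'u\ra|^2\prec s_T^2 .
\end{equation}
The same holds with $u^\circ$ in place of $u$.
\end{lemma}
\emph{Proof. Step 1.} Let $B$ be a ball of radius $r$, $1\le r\lesssim d$, whose center has norm
comparable to $d$. We claim that $Y=\|u\|_{L^2(B)}$ satisfies
\begin{equation}\label{ball}
Y^2\prec\frac{r^2}d\Big[\Big(\frac rd\Big)^{1/2}+\frac1r\Big].
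\end{equation}
Write $p_0=h*p_0$ with $h$ radial and Schwartz. Then
$\E|u(x)|^2\lesssim\int\la y\ra^{-4}\E|[Rh(\cdot-y)](x)|^2dy$. By isotropy the right side is radial
in $x$. By \eqref{free}, its integral over the shell swept out by the rotations of $B$ is
$\prec\sqrt{rd}$. That shell contains $\gtrsim(d/r)^2$ disjoint rotations of $B$, so
$\E Y^2\prec r^{5/2}d^{-3/2}$.

To pass to higher moments, take $\rho=T^{-\eps}$, and let $\E_>$ average over $V_>$. We have
$|\partial Y|\le|\la Rg,w'u\ra|$ with $g=1_B\bar u/Y$, and $\|g\|_*\prec\sqrt r$. The Poincar\'e
inequality in $V_>$ and \eqref{conce} give $Y-\E_>Y\prec T^\eps\sqrt{r/T}$.

Let $R_>$ be the resolvent built with $w_>$. Then
\[
u=\sum_{j<n}(R_>w_<)^jR_>p_0+(R_>w_<)^nu .
\]
For a large $n=n(\eps,\delta)$, the last term is $\prec1/T$ in $L^2$ by Lemma \ref{res}. The sum is a
polynomial of degree less than $n$ in $V_<$, with values in the Hilbert space with squared norm
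$\E_>\|\cdot\|^2_{L^2(B)}$. By (F1), $\E_>Y\prec(\E Y^2)^{1/2}+1/T$. As $\eps$ is arbitrary,
$Y^2\prec r^{5/2}d^{-3/2}+r/T$. This gives \eqref{ball}, because $Y$ is negligible when the
distance from $B$ to the origin exceeds $T^{1+\eps}$. (For $r\asymp d$, \eqref{ball} is contained in
\eqref{free}.)

\emph{Step 2.} We claim that $\|u\|^4_{L^4(\operatorname{supp}\phi_d)}\prec d^{-1/3}$. We may assume $d$
large. Cover the support by balls $B$ of radius $r=d^{1/3}$ with bounded overlap, and let $\phi_B$
be a cutoff adapted to $B\subset2B$. Then
\[
\phi_Bu=R\big(\phi_Bp_0-2\nabla\cdot(u\nabla\phi_B)+u\Delta\phi_B\big).
\]
By \eqref{free} and duality, $\|u\|_{L^4(B)}\prec r^{-1/2}\|u\|_{L^2(2B)}+d^{-10}$. Sum the fourth
powers, using \eqref{ball} and $\sum_B\|u\|^2_{L^2(2B)}\prec d$. The result is
$\prec(r/d)^{1/2}+1/r=2d^{-1/3}$. For $u^\circ$, both claims follow directly from \eqref{far}.

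\emph{Step 3.} The first bound in \eqref{Kd} follows from Step 2 and $\|q\|_4\prec1$. Also
$\|K_d\|_1\prec d$, which gives the bound $r^{-3}d^2$ on the integral. For $r\le d$, use a positive
definite bump at scale $r$ and the inequality
$2|q(x)u(x)q(y)u(y)|\le|q(x)u(y)|^2+|q(y)u(x)|^2$. We get
\[
\int_{|\xi|\le1/r}|\hat K_d|^2\lesssim r^{-3}\int_{\operatorname{supp}\phi_d}|q(x)|^2
\int_{|y-x|\le r}|u(y)|^2dy\,dx\prec\frac1r\Big(\frac rd\Big)^{1/2}+\frac1{r^2}.
\]
The integral is also $\prec d^{-1/6}$, and $\min(r^{-2},d^{-1/6})\le r^{-1}d^{-1/12}$. This proves
\eqref{Kd}. Finally,
\begin{equation}\label{dyad}
\|K_d\|_\cH^2\lesssim\|K_d\|_2^2+\sum_{r=1,2,4,\dots}r^\delta\int_{|\xi|\le1/r}|\hat K_d|^2
\prec\max(1,d^{\delta-1}).
\end{equation}
We have $\E'|\la q,w'u\ra|^2=k^4\sigma^2\|\phi_0qu\|_\cH^2$, and the region $|x|>T^{1+\eps}$ is
negligible. Summing over $d$ gives \eqref{lip}. \hfill$\square$

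\subsection{The leading fluctuation at a fixed frequency}
\begin{lemma}\label{lin}
Let $g$ be deterministic, $\|g\|_*\le1$, and $Y=\la g,R(1+k^{-2}w)p_0\ra$. In mean square,
\[
Y-\E Y=\sigma\int\phi_0V\,(Mg)\,(p_0+k^2u^\circ)+O(T^{-c}s_T).
\]
\end{lemma}
\emph{Proof.} Let $q=Rg$ and $q^\circ=Mg$. By \eqref{law} and the passage to local norms,
$q-q^\circ$ and $u-u^\circ$ are $\prec T^{-c}$ in $L^2(\Box)$ for $\Box\subset B_{T^2/2}$. By
interpolation with $L^6$, the same holds in $L^4(\Box)$. In particular
$\la q-q^\circ,wp_0\ra\prec\sigma T^{-c}$.

Apply the Poincar\'e inequality to $\la g,u\ra-\la q^\circ,wu^\circ\ra$, whose derivative is
$\int w'(qu-q^\circ u^\circ)$. It remains to show that $D_d=\phi_d(qu-q^\circ u^\circ)$ satisfies
\begin{equation}\label{goal}
\|D_d\|_\cH^2\prec T^{-c}\max(1,d^{\delta-1}),\qquad d\le T^{3/2}.
\end{equation}
The local $L^4$ bounds and \eqref{Hnorm} give $\|D_d\|_\cH\prec d^3T^{-c}$. This proves
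\eqref{goal} for $d\le T^{c_0}$, with some $c_0>0$.

Let $d>T^{c_0}$ and $a=\phi_de^{-i\xi\cdot x}$. Then $\|a\|\prec d$ by \eqref{free},
$\|\hat a\|_1\lesssim1$, and $\hat D_d(\xi)=\la q,au\ra-\la q^\circ,au^\circ\ra$. We claim that,
uniformly in $\xi$,
\begin{equation}\label{vertex}
\hat D_d(\xi)\prec T^{-c}d .
\end{equation}
Since $\partial\la q,au\ra=\la q,w'Rau\ra+\la Raq,w'u\ra$, the fluctuation of $\la q,au\ra$ is
$\prec T^{-c}d$ by \eqref{conce}. For the mean, use \eqref{ibp} with the random test function $aq$,
and \eqref{law} with $F=au^\circ/d$. This gives
\[
\E\hat D_d(\xi)=\E\la q,\cS[RaM]u\ra+O(T^{-c}d).
\]
By \eqref{contr}, it is enough to prove $\|RaM\|_\loc\prec T^{-c}d$. The part $(R-M)aM$ satisfies this
by \eqref{law} and the passage to local norms. For $MaM$, apply the formula
$(z_1z_2)^{-1}=\int_0^1(tz_1+(1-t)z_2)^{-2}dt$ to the two symbols. The kernel of
$(-\Delta-z^2)^{-2}$ is $ie^{iz|x|}/(8\pi z)$ for $\im z>0$. Hence, for all $\xi',x,y$,
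\[
|(Me^{i\xi'\cdot}M)(x,y)|\le\frac1{8\pi}\int_0^1\big|\tk^2-t(1-t)|\xi'|^2\big|^{-1/2}dt\lesssim\log T .
\]
So $\|MaM\|_\loc\prec1\le T^{-c_0}d$, and \eqref{vertex} is proved.

Combining \eqref{vertex} with \eqref{Kd}, and decreasing $c$, we get
\[
\int_{|\xi|\le1/r}|\hat D_d|^2\prec\frac1r\min\Big\{\Big(\frac rd\Big)^{1/12},T^{-c}\Big(\frac dr\Big)^2\Big\}
\le\frac{T^{-c/25}}r\min\Big\{1,\Big(\frac dr\Big)^2\Big\}.
\]
Also $\|D_d\|_2^2\prec T^{-c_0/6}$. Summing as in \eqref{dyad} proves \eqref{goal}. \hfill$\square$

\subsection{Proof of Proposition \ref{mean}}
Let $P$ be convolution with a compactly supported mollifier at scale $T^{-\eps}$, with sufficiently
many vanishing moments. It has norm $O(T^{3\eps})$ from $L^2$ to $H^3$. By Lemma \ref{time},
\begin{equation}\label{moll}
\|\bu-P\bu\|_\cY\prec T^{-1},\qquad\|\bu-P\bU\|_\cY\prec T^{3\eps}\sigma .
\end{equation}
By \eqref{law} and \eqref{syn}, $\|\E\bU-\cI u^\circ\|_2\lesssim T^{-c}$. Insert \eqref{far} in
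$\cI u^\circ$. With $s=|x|-T$,
\[
e^{-i\omega T}e^{i\tk|x|}=e^{iks+i\tau\zeta}\,e^{(i\tau\zeta-1)s/T}.
\]
Integrating by parts in $k$ gives $\cI u^\circ=\bu[f_\tau]+O(T^{-2})$ pointwise for
$T/4\le|x|\le2T$. The error is $O(T^{-1/2})$ in $L^2$. We apply $P$ and take $\eps$ small.
\hfill$\square$

\subsection{Proof of Proposition \ref{apriori}}
Let $\bW=P(\bU-\E\bU)$, so that $\|\tilde\bu-\bW\|_\cY\prec T^{3\eps}\sigma$ by \eqref{moll}. Since
$\partial\bU=\cI(Rw'u)$, estimates \eqref{syn} and \eqref{lip} give
\begin{equation}\label{lipU}
\sup_{\|\psi\|_2\le1}\E'|\la\psi,\partial\bU\ra|^2\prec s_T^2 .
\end{equation}
Part (a) follows from the Poincar\'e inequality.

For (b), let $h=2T^b$ and $\cA=\{||x|-T|<h\}$. We first show that there is little incoherent energy
in this shell:
\begin{equation}\label{shell}
\E\|\bU-\cI u^\circ\|^2_{L^2(\cA)}\lesssim T^{-c}.
\end{equation}
The function $\psi=1_\cA(\bU-\cI u^\circ)$ is real, and $\|\psi\|_2+\|\partial\psi\|_2\prec1$. By
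\eqref{ibp} and \eqref{syn},
\[
\E\|\psi\|_2^2=\E\la\psi,\cI(u-u^\circ)\ra=\E\E'\la\partial\psi,\cI(Mw'u)\ra+O(T^{-c}).
\]
It is therefore enough to bound $\E'\|\cI(Mw'u)\|^2_{L^2(\cA)}$ by a negative power of $T$.

The contribution of $w'_<$ is $\prec\rho^{2-\delta}$. For $w'_>$, split the kernel of
$(-\nabla,-i\omega)M$ at $|x-y|=1$. The near part is integrable, and contributes
$\prec\sigma^2\sqrt{hT}$ by \eqref{free}. At $x=y+t\theta$, $t\ge1$, the far part equals
$(4\pi t)^{-1}e^{i\tk t}((t^{-1}-i\tk)\theta,-i\omega)$. Since $\hat\cC_>\lesssim\rho^{-\delta}$, its
contribution is at most
\begin{equation}\label{last}
C\sigma^2\rho^{-\delta}\int dy\int_1^\infty dt\;\mathsf e(t,y)\,\big|\{\theta\in S^2:y+t\theta\in\cA\}\big| .
\end{equation}
Here $\mathsf e$ is a sum of three terms $|\int e^{i\tk t}\beta_j(k)u_k(y)dk|^2$ with $|\beta_j|\lesssim\beta$.
Expanding the squares and integrating in $t$ produces a kernel bounded by
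$C(|k-k'|+1/T)^{-1}$. By Schur's test, $\int_0^\infty\mathsf e\,dt\lesssim\log T\int|u_k(y)|^2dk$.

Let $h_1=T(h/T)^{2/5}\gg h$. By \eqref{free}, the integral of $|u_k|^2$ over the two regions
$|y|\le h_1$ and $||y|-T|\le h_1$ is $\prec\sqrt{h_1T}$. For other $y$, only $t\ge h_1/2$ contributes,
and the measure in \eqref{last} is $\lesssim hT/(t|y|)\lesssim hT/h_1^2$. As $\|u_k\|_2^2\prec T$, the
quantity \eqref{last} is $\prec\rho^{-\delta}(h/T)^{1/5}$. Taking for $\rho$ a small negative power of
$T$ proves \eqref{shell}.

It follows that $\E\|\bW\|^2_{H^3(\cA_b)}\lesssim T^{6\eps-c}$, while $\|\bW\|_{H^3}\prec T^{3\eps}$. This
bounds the mean of $Q(\tilde\bu,\tilde\bu)$. By H\"older's inequality, it also gives
$Q(\tilde\bu,\tilde\bu)-Q(\bW,\bW)=O(\sigma T^{C\eps-c})$ in mean square. Finally, \eqref{lipU} holds for
all $\psi$ at once, so it applies to the random form $Q(\bW,P\,\cdot)$. Hence
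\[
\Var Q(\bW,\bW)\le4\,\E\E'|Q(\bW,P\partial\bU)|^2\lesssim T^{C\eps-c}s_T^2 .
\]
We conclude by taking $\eps$ small. \hfill$\square$

\subsection{Proof of Proposition \ref{front}}
\emph{Reduction to a deterministic kernel.} By Lemma \ref{time}, we may replace $\bu$ by
$\bu_\Lambda$ at the cost $C\sigma/\Lambda+C_\Lambda/T$. Let $\nu_T$ be $\phi(10s/T)\nu$ mollified in $s$
at scale $T^{-\eps}$, with sufficiently many vanishing moments. Up to $O(1/T)$, we have
$\ell_\nu(\bu_\Lambda)=\la\psi,\bu_\Lambda\ra$, where $\psi$ is $(0,1)\nu_T/|x|$ or
$(\hat x,1)\nu_T/(2|x|)$. Here $\|\psi\|_2\lesssim T^{3\eps}$.

By Lemmas \ref{time} and \ref{lin} and \eqref{syn}, for $\eps$ small the fluctuation of
$\la\psi,\bu_\Lambda\ra$ is $\sigma\int\phi_0K_TV+O(T^{-c}s_T)$, where
\begin{equation}\label{KT}
K_T=\frac1{2\pi}\int\beta e^{-i\omega T}q_k\,(p_0+k^2u^\circ)\,dk,\qquad q_k=Mg_k .
\end{equation}
By \eqref{lip}, we are free to modify $q_k$ by $O(T^{-c})$ in $X$.

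\emph{An approximation of $q_k$.} Up to $O(T^{C\eps-1})$ in $L^2$, we have
$g_k=n_k(\hat x,|x|-T)/|x|$, with $n_k=-ik\nu_T$ or $n_k=\frac12(\partial_s-ik)\nu_T$. In both cases
\[
b_k(\theta):=\int e^{i\tk s}n_k(\theta,s)\,ds=-ik\hat\nu(\theta,k)+O(1/T),
\]
together with derivatives in $\theta$ and $k$. With $s=|y|-T$, set
\begin{align*}
q^{\rm in}(y)&=\frac{e^{i\tk T}}{4\pi}\int_{S^2}b_k(\theta)e^{-i\tk\theta\cdot y}d\theta,\\
q^{\rm out}(y)&=\frac i{2\tk|y|}\Big[\int e^{i\tk|s-s'|}n_k(\hat y,s')\,ds'-b_k(-\hat y)e^{i\tk(T+|y|)}\Big].
\end{align*}
The first function solves $(-\Delta-\tk^2)q^{\rm in}=0$. For $|y|\ge T/4$, the second solves
$(-\Delta-\tk^2)q^{\rm out}=n_k/|y|$ up to the angular part of the Laplacian, which is
$O(T^{C\eps}|y|^{-3})$. Stationary phase on $S^2$ gives $q^{\rm in}-q^{\rm out}=O(|y|^{-2})$ for
$1\le|y|\le T/2$, and the same for the gradient.

Glue the two functions with the cutoff $\phi(4y/T)$. The result solves $(-\Delta-\tk^2)q=g_k$ up to
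$O(T^{C\eps-1})$ in $L^2$. It is therefore within $O(T^{C\eps-1/2})$ of $Mg_k$ in $X$, and we use it as
$q_k$ in \eqref{KT}.

\emph{The kernel.} For $|y|\ge1$, and with $b_k^-=\int e^{-i\tk s}n_k\,ds$,
\begin{multline*}
q_k(y)=\frac i{2\tk|y|}\Big[1_{s<0}b_k(\hat y)e^{-i\tk s}+1_{s>0}b_k^-(\hat y)e^{i\tk s}
-b_k(-\hat y)e^{i\tk(T+|y|)}\Big]\\+O\big(|y|^{-2}+T^{C\eps}|y|^{-1}\la s\ra^{-4}\big).
\end{multline*}
Insert this and \eqref{far} in \eqref{KT}. In the first term the phases in $|y|$ cancel, and
$e^{i(\tk-\omega)T}=e^{i\tau\zeta}$. The second and third terms have phases $2ks$ and $2k|y|$, with
amplitudes whose $k$-derivatives are bounded. Integrating by parts in these two terms, we get
\begin{equation}\label{Kas}
K_T(y)=1_{|y|<T}\frac{m(\hat y)}{2|y|^2}+O(|y|^{-3})+O\big(T^{C\eps}|y|^{-2}\la|y|-T\ra^{-4}\big),
\qquad|y|\ge1 .
\end{equation}
Also $K_T=O(1)$ on $B_1$. Let $r_\delta=6/(3+\delta)>6/5$. The first error is bounded in $L^{r_\delta}$, and
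the second tends to zero there.

If $\delta\ge1$, \eqref{Hnorm} gives $\sigma\int\phi_0K_TV=\int m\cT+O(\sigma)$. Since $\sigma=o(s_T)$, this
proves \eqref{lead}.

If $\delta<1$, then $\la y\ra^{-2}\in L^{r_\delta}$. The formula for $q^{\rm in}$ shows that $K_T$ converges
pointwise to $K^\Lambda$, defined as $K$ with the extra factor $\beta(k)$. By \eqref{Kas}, the convergence
holds in $L^{r_\delta}$. Where $\beta\ne1$, the functions $\hat\Phi_k=|\xi|^2\hat p_0/(|\xi|^2-k^2)$ are bounded in
the Schwartz class. By \eqref{imz}, $K-K^\Lambda$ then tends to zero in that class as $\Lambda\to\infty$. Letting
$T\to\infty$ and then $\Lambda\to\infty$ proves \eqref{lead}.

\emph{The variance.} The leading terms in \eqref{lead} are Gaussian, so only their variance remains to
be computed, for $\delta\ge1$. It equals
\[
\frac{\sigma^2}4\int_0^Tr^{\delta-2}\int_{S^2}m(\theta)\int_{|z|<T/r}\frac{m(\hat z)}{|z|^2}\,
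r^{3-\delta}\cC(r(\theta-z))\,dz\,d\theta\,dr .
\]
For $\delta>1$, scaling and dominated convergence give \eqref{var}. For $\delta=1$, the range $r\le1$
contributes $O(\sigma^2)$. The inner integral is bounded, and tends to
$a_1\int m(\theta')\Gamma_1(\theta,\theta')d\theta'$ as $r$ and $T/r$ tend to infinity. This gives \eqref{var} again.

Suppose $m\not\equiv0$ and let $K^0=m(\hat y)/(2|y|^2)$. For $\delta>1$, $\varsigma^2$ is a positive multiple of
$\int|\xi|^{-\delta}|\widehat{1_{B_1}K^0}|^2>0$. For $\delta=1$, note that $\widehat{K^0}$ is homogeneous and not
supported at the origin. By scaling, each dyadic shell in $1/T\ll|\xi|\ll1$ contributes at least a fixed
positive amount to $\|1_{B_T}K^0\|_\cH^2$. For $\delta<1$, \eqref{Kas} gives $t^2K(t\,\cdot)\to K^0$ as
$t\to\infty$, in the sense of tempered distributions. So $\hat K$ cannot vanish identically near the origin,
where $\hat\cC>0$. \hfill$\square$

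\subsection{Proof of Lemma \ref{Qlem}}
At $t=0$, both points $x_\pm$ in \eqref{Q} lie on the sphere of radius $T+s$, where $|y|^2=8Ts+4s^2$. Thus
$0\le s\lesssim N_C^2/T$, and $dy$ is $8\pi(T+s)ds$ times the uniform probability measure on a circle. For
fixed $s$, averaging over $\theta$ and this circle makes each of $\hat x_\pm$ uniform on $S^2$.

Let $n_i(s)$ be the $L^2$ norm on that sphere of $\bu^i$ and its derivatives of order at most two. Then
\[
|Q(\bu^1,\bu^2)|\lesssim\frac1{\min(1,N_C^2/T)}\int_0^{CN_C^2/T}n_1(s)n_2(s)\,ds .
\]
The first assertion follows from the trace theorem if $\gamma\le\frac12$, and from Cauchy--Schwarz otherwise.

Take $\bu^1=\bu[f]$. The same estimate shows that terms with derivatives on $\chi$ are $O(1/N_C)$. At the
cost $O(N_C/T)$, we may replace $\theta$ and $\hat x_-$ by $\hat x_+$, replace $\partial_t$ by $\pm\frac12\partial_s$, and
replace the factors $|x_\pm|$ by $T$. With $\mathsf P$ built from $\bu^2$, what remains is
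\[
\int_{S^2}\alpha\int_0^\infty[f,\mathsf P]\,\frac{\chi(\sqrt{8Ts}/N_C)}{\min(1,N_C^2/T)}\,ds\,d\theta .
\]
The measure in $s$ is $\fm$ if $\gamma=\frac12$. If $\gamma<\frac12$, replacing it by $\fm$ costs $O(N_C/\sqrt T)$,
since $\mathsf P$ is $C^{2,1/2}$ in $s$ with values in $L^2(S^2)$. If $\gamma>\frac12$, it costs $O(\sqrt T/N_C)$, by the
decay of $f$. The cutoff $\phi(10s/T)$ is harmless for the same reason. This proves the second assertion, and
$\bu^2=\bu[f]$ gives the third. \hfill$\square$

\subsection{Proof of Proposition \ref{eta}}
We use only $|e^{i\tau\zeta}|\le1$. This bounds $m$, which settles the case $\delta\ge1$. For $\delta<1$, by
\eqref{Hnorm} it suffices to bound $K$ in $L^{r_\delta}$, where $\frac32<r_\delta\le2$. Here
$-ik\hat\nu=k^2\alpha/4\pi$.

For $|k|\le\Lambda$, the integral over $S^2$ of $\alpha e^{-ik\theta\cdot y}$ is $O(\la ky\ra^{-1})$, and
$\Phi_k=O(\la y\ra^{-1})$. These frequencies contribute $O(\la y\ra^{-2})$. For $|k|>\Lambda$, we have
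$k^2\Phi_k=\Delta p_0+O(k^{-2})$ in the Schwartz class. The error is integrable in $k$. The main term gives
$\Delta p_0$ times the Fourier transform of a function bounded by $C|\xi|^{-2}1_{|\xi|>\Lambda}\in L^2$. This product
is bounded in $L^1\cap L^2$. \hfill$\square$

\subsection{Proof of Theorem \ref{th2}}\label{pth2}
Take $\rho=T^{\eps-1}$, with $\eps$ small and fixed, and let $\bu_<$ solve \eqref{wave} with $V_<$ in place of
$V$. Lemmas \ref{res} and \ref{time} apply to both media, and $R-R_<=Rw_>R_<$. Hence
\[
\|\bu-\bu_<\|_{L^2(B_{2T})}\prec\sigma+T^{-\eps(\delta-2)/2}.
\]

The medium $V_<$ is slowly varying. With probability tending to one,
$|\sigma\nabla^jV_<|\le T^{\eps-1}\rho^j$ on $B_{3T}$, for any fixed range of $j$. Let
$\Psi(x)=\frac\sigma2|x|\int_0^1V_<(rx)dr$. On $B_{3T}$,
\[
2\hat x\cdot\nabla\Psi=\sigma V_<,\qquad |\Psi|/|x|+|\nabla\Psi|+|x||\Delta\Psi|\lesssim T^{C\eps-1}.
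\]
Let $\varphi_0=(-\Delta)^{-1/2}\sin(t\sqrt{-\Delta})p_0$, so that $(-\nabla\varphi_0,\partial_t\varphi_0)$ is the free
field. Stationary phase on $S^2$ gives, for $t\ge-|x|/2$ and all $n$,
\[
|\nabla^j_{t,x}\varphi_0|+\la x\ra|(\nabla+\hat x\partial_t)\partial_t\varphi_0|
\lesssim\la x\ra^{-1}\la|x|-t\ra^{-n}.
\]
The delayed wave $\varphi_1(t,x)=\varphi_0(t-\Psi(x),x)$ satisfies
\[
(1+\sigma V_<)\partial_t^2\varphi_1-\Delta\varphi_1=2\nabla\Psi\cdot(\nabla+\hat x\partial_t)\partial_t\varphi_0
-|\nabla\Psi|^2\partial_t^2\varphi_0+\Delta\Psi\,\partial_t\varphi_0 ,
\]
with $\varphi_0$ evaluated at $(t-\Psi(x),x)$. For $0\le t\le T$, the right side is
$O(T^{C\eps-1}\la t\ra^{-1})$ in $L^2(B_{3T})$. The error in the initial data is $O(T^{C\eps-1})$ in the energy norm,
and cutting off $\varphi_1$ between $|x|=2T$ and $|x|=3T$ is harmless. By the energy estimate,
$\bu_<=(-\nabla\varphi_1,\partial_t\varphi_1)+o(1)$ in $L^2(B_{2T})$.

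Let $\cT_<(\theta)=\Psi(T\theta)$ and $f(\theta,s)=f_0(\theta,s+\cT_<(\theta))$. The far field of $\varphi_0$ now gives
$\bu-\bu[f]\to0$ in $L^2(T/4<|x|<2T)$, in probability. Both fields are bounded in $H^4$, so the convergence holds
in $\cY$. The seminorm $C(f)$ is $O(T^{C\eps})$. For $\eps$ small, \eqref{IW} and Lemma \ref{Qlem} give
$I-\cJ(f)\to0$ in probability.

The integral of $\hat\cC_>$ over any plane is $O(\rho^{2-\delta})$, so
$\E|\cT(\theta)-\cT_<(\theta)|^2\lesssim\sigma^2T\rho^{2-\delta}\to0$. The covariance of $\cT$ converges uniformly to
$\tau a_\delta\Gamma_\delta/4$, since $|r\theta-r'\theta'|^{\delta-3}\le|r-r'|^{\delta-3}$ is integrable. Hence
$\cT_<\to\mathcal G$ in law in $L^2(S^2)$. The map
\[
h\mapsto J(h)=\cJ\big(f_0(\theta,s+h(\theta))\big)
\]
is bounded and Lipschitz on $L^2(S^2)$. Thus $I\to J(\mathcal G)$ in law. The moments converge because they are
all bounded, by Lemma \ref{time}.

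Finally, the covariance operator of $\mathcal G$ maps $1$ to a positive constant, so the support of $\mathcal G$
contains all constants. For constant $h\to+\infty$ we have $J(h)\to0$, while $J(0)=\cJ(f_0)$. If $\cJ(f_0)\ne0$,
then $J$ is not constant on the support, and $\Var J(\mathcal G)>0$. \hfill$\square$

\section{Conclusion}\label{conc}
For $\delta<2$, the fluctuations of both images are asymptotically linear in the medium, although the field
itself is multiply scattered. They are given by one scattering event between two averaged Green's functions.
This justifies the structure of the model in \cite{BPR}, provided the damping factor is replaced by the complex
filter $e^{i\tau\zeta}$. For $\delta>2$ the random travel time model is asymptotically exact, and neither functional
is self-averaging.

Several cases are not covered. We assumed a Gaussian medium, and we did not treat the critical exponent
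$\delta=2$ or the endpoints $\gamma=0$ and $\gamma=1$. The correlation length and the bandwidth are fixed as
$T\to\infty$, so our comments on small $\eta$ and large $\mu$ concern the limiting constants and not joint limits.
We have also not revisited the estimates of \cite{BPR} on detector noise.

\end{document}
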